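\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Middle Annihilators and Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The middle annihilator conjecture asserts that a noetherian ring has
only finitely many prime middle annihilators. We prove it for
noetherian algebras over a perfect field whose prime factors have
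finitely generated extended centers of transcendence degree at most
one, and for all affine noetherian complex algebras of
Gelfand-Kirillov dimension less than four. No embedding in an artinian
ring is required. The main step is an ascending chain condition for
two-sided ideals of tensor products. The conjecture for arbitrary
noetherian rings remains open.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A commutative noetherian ring has finitely many associated primes.
One noncommutative counterpart of an associated prime is defined as
follows. Given ideals $A$ and $B$ of a ring $R$ with $AB\neq 0$, the
ideal
$$\Mid(A,B)=\{r\in R\;|\; ArB=0\}$$
is called a {\it middle annihilator}. These ideals were studied by
Krause \cite{Kr}. The prime ones occur in the work of Small and
Stafford \cite{SS} and of Goldie and Krause \cite{GK} on regular
elements. The {\it middle annihilator conjecture} says that a left and
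right noetherian ring has only finitely many prime middle annihilators;
see \cite{De} and the appendix of \cite{GW}.

The most general result known to us is due to Dean \cite{De}, who
proved the conjecture in 1988 for subrings of artinian rings. However,
Dean and Stafford \cite{DS} found a factor ring of
$U(\mathfrak{sl}_2(\mathbb{C}))$ that embeds in no artinian ring.
Thus Dean's theorem does not cover even the affine algebras of
Gelfand-Kirillov dimension at most three. The recent counterexample
to Jacobson's conjecture by Fang and Bell \cite{FB} is a further
warning about the behavior of general noetherian bimodules.

In this paper we replace embeddability by a condition on the prime
factor rings alone. For a prime ideal $P$ of a noetherian ring $R$,
let $Q(R/P)$ be the Goldie quotient ring of $R/P$. Its center $F(P)$
is a field, called the {\it extended center} of $R/P$.

\begin{theorem}
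\label{thm0.1}
Let $R$ be a noetherian algebra over a perfect field $k$. Suppose that
every prime ideal $P$ of $R$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)]
$F(P)$ is a finitely generated extension of $k$ with
$\trdeg_k F(P)\leq 1$.
\item[(b)]
$R\otimes_k (R/P)$ is left noetherian.
\end{enumerate}
Then $R$ has only finitely many prime middle annihilators, and $R$
satisfies the descending chain condition on middle annihilators.
\end{theorem}

Nothing is assumed about the nilradical of $R$ or about the links
between its prime ideals. In low dimension the hypothesis holds
automatically.

\begin{corollary}
\label{cor0.2}
Let $R$ be a noetherian algebra over an uncountable algebraically
closed field. The middle annihilator conjecture holds for $R$ in each
of the following cases.
\begin{enumerate}
\item[(a)]
$R$ is affine and $\GKdim R<4$.
\item[(b)]
$R$ is countably generated and has classical Krull dimension at most
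one.
\end{enumerate}
\end{corollary}

Part (a) includes the ring of Dean and Stafford. It also includes
algebras that are not strongly noetherian in the sense of \cite{ASZ},
since these already occur in Gelfand-Kirillov dimension three
\cite{Ro}.

An elementary argument (Proposition \ref{prop1.2}) shows that $R$
satisfies the conjecture whenever $R\otimes_k R$ has the ascending
chain condition on two-sided ideals. We claim no novelty for the
resulting case in which $R\otimes_k R$ is noetherian, which includes
factor rings of enveloping algebras of finite dimensional Lie
algebras. A tensor product of noetherian algebras need not be
noetherian, and our main point is that its two-sided ideals can still
be controlled.

\begin{theorem}
\label{thm0.3}
Let $R$ and $S$ be noetherian algebras over a perfect field $k$.
Suppose that, for every prime ideal $P$ of $S$, either $F(P)$ is a
finitely generated extension of $k$ of transcendence degree at most
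one, or $R\otimes_k(S/P)$ is left noetherian. Then $R\otimes_k S$ has
the ascending chain condition on two-sided ideals.
\end{theorem}

The bound on the transcendence degree in Theorem \ref{thm0.3} is
sharp (Example \ref{ex4.3}). We do not settle the middle annihilator
conjecture in full, and the same example shows that Proposition
\ref{prop1.2} alone cannot do so.

Section \ref{sec1} contains the reduction to tensor products and some
facts about bimodules. Two lemmas on vector spaces over $k(w)$ are
proved in Section \ref{sec2}, and they are used in Section \ref{sec3}
to prove Theorems \ref{thm0.3} and \ref{thm0.1}. Corollary
\ref{cor0.2} is proved in Section \ref{sec4}, which ends with some
open questions.

\section{Definitions and reductions}
\label{sec1}

We fix a field $k$ and write $\otimes$ for $\otimes_k$. A noetherian
ring is noetherian on both sides, an ideal is two-sided, and $k$ acts
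centrally on all bimodules. We abbreviate the ascending chain
condition to ACC. A bimodule {\it has ACC} if its sub-bimodules
satisfy this condition. We often use the Hilbert basis theorem in the
following form: if $M$ is a noetherian module over any algebra
$\Lambda$, then $M\otimes k[t]$ is a noetherian module over
$\Lambda[t]$.

\begin{definition}
\label{def1.1}
Let $R$ be an algebra. For $\xi=\sum_i a_i\otimes b_i\in R\otimes R$
and $r\in R$, put $\xi(r)=\sum_i a_irb_i$. For an ideal $I$ of $R$,
put
$$I^{\perp}=\{\xi\in R\otimes R\;|\;\xi(I)=0\}.$$
We say $I$ is {\it closed} if
$I=\{r\in R\;|\;\xi(r)=0 \text{ for all } \xi\in I^\perp\}$.
\end{definition}

The identity
$$\big((x\otimes y)\,\xi\,(x'\otimes y')\big)(r)=x\,\xi(x'ry)\,y'$$
shows that $I^\perp$ is an ideal of $R\otimes R$. An intersection of
closed ideals is closed. Every middle annihilator $I=\Mid(A,B)$ is
closed, because $A\otimes B\subseteq I^\perp$.

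\begin{proposition}
\label{prop1.2}
Suppose $R\otimes R$ has ACC on ideals. Then $R$ has the descending
chain condition on closed ideals, and only finitely many prime ideals
of $R$ are closed.
\end{proposition}

\begin{proof}
The map $I\mapsto I^\perp$ reverses inclusions and is injective on
closed ideals. This proves the first assertion.

Suppose there are infinitely many closed primes. The hypothesis
implies that $R$ has ACC on ideals, so there is an ideal $I$ that is
maximal among those contained in infinitely many closed primes. Let
$\mathcal P$ be the infinite set of closed primes that properly
contain $I$. By the first assertion,
$$\bigcap_{P\in\mathcal P}P=P_1\cap\cdots\cap P_n$$
for some $P_1,\dots,P_n\in\mathcal P$. Every member of $\mathcal P$
contains the product $P_1\cdots P_n$, and hence contains some $P_i$.
So some $P_i$ lies in infinitely many closed primes. This contradicts
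the maximality of $I$.
\end{proof}

The next lemma collects standard facts from Jategaonkar's theory of
noetherian bimodules; see \cite[Chapter 8]{GW}. We include a proof.

\begin{lemma}
\label{lem1.3}
Let $S$ be a noetherian algebra and let $N_0$ be a nonzero
$S$-bimodule that is finitely generated on each side. There are a
nonzero sub-bimodule $N\subseteq N_0$, prime ideals $P,P'$ of $S$, and
a simple $(Q,Q')$-bimodule $E$, where $Q=Q(S/P)$ and $Q'=Q(S/P')$,
such that the following hold.
\begin{enumerate}
\item[(a)]
$N$ is an $S$-sub-bimodule of $E$, and $E$ has finite length on each
side.
\item[(b)]
If $X$ is an $S$-sub-bimodule of a direct sum of copies of $E$, then
$QX$ is a $(Q,Q')$-sub-bimodule.
\item[(c)]
Any two nonzero $S$-sub-bimodules of $E$ have nonzero intersection.
\item[(d)]
The division ring $\Delta$ of $(Q,Q')$-bimodule endomorphisms of $E$
is finite dimensional over its central subfield $F(P)$.
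\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a nonzero sub-bimodule of $N_0$ whose left annihilator $P$
is maximal. Inside it, choose a nonzero sub-bimodule $N_1$ whose right
annihilator $P'$ is maximal. Every nonzero sub-bimodule of $N_1$ has
left annihilator $P$ and right annihilator $P'$, so these ideals are
prime.

The torsion submodule of the left $S/P$-module $N_1$ is a
sub-bimodule. It is finitely generated on the right, so it is killed
by a single regular element of $S/P$. Hence it is zero. In the same
way, $N_1$ is torsionfree as a right $S/P'$-module.

The left $Q$-module $E_1=Q\otimes_{S/P}N_1$ has finite length and
contains $N_1$. Right multiplication by a regular element of $S/P'$
is injective on $E_1$, and therefore bijective. Thus $E_1$ is a
$(Q,Q')$-bimodule. By symmetry $N_1Q'$ is stable under $Q$, so
$E_1=N_1Q'$ also has finite length on the right. Take a simple
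$(Q,Q')$-sub-bimodule $E$ of $E_1$ and let $N=N_1\cap E$. This is
nonzero because $E_1/N_1$ is torsion on the left.

(b) The intersection of $QX$ with a finite sum of copies of $E$ has
finite length over $Q$ and is stable under $S$ on the right. Regular
elements of $S/P'$ act on it injectively, hence bijectively.

(c) If $L\neq 0$ is an $S$-sub-bimodule of $E$, then $QL=E$ by (b).
So $L$ is an essential left $S$-submodule of $E$.

(d) Write $F=F(P)$. The ring $Q\otimes_F\Delta$ is simple, since $Q$
is a simple ring with center $F$. Hence the natural homomorphism
$Q\otimes_F\Delta\to\End(E_{Q'})$ is injective. Evaluation at a finite
set of generators of $E_{Q'}$ embeds $\End(E_{Q'})$, as a left
$Q$-module, in a finite sum of copies of $E$. Therefore
$Q\otimes_F\Delta$ has finite length over $Q$, and
$\dim_F\Delta<\infty$.
\end{proof}

\section{Subspaces over a rational function field}
\label{sec2}

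In this section $K=k(w)$ is a rational function field and $E$ is a
$K$-vector space. Let $k[w]_{\leq n}$ be the space of polynomials of
degree at most $n$. For a $k$-subspace $L\subseteq E$, define
$$\overline{L}=k[w]L\cap k[w^{-1}]L.$$
For a $k$-vector space $M$ we write $M[w]=M\otimes k[w]$, and
similarly $M[w^{-1}]$ and $M[w^{\pm1}]$. We identify
$(M\otimes K)\otimes_K E$ with $M\otimes E$.

The first lemma uses minimal polynomial bases, which are classical in
finite dimension \cite{Fo}. In our setting the basis may be infinite,
and the chain condition bounds the degrees of its members.

\begin{lemma}
\label{lem2.1}
Let $R$ be an algebra and let $M$ be an $R$-bimodule with ACC. Let $W$
be a $K$-subspace and $R$-sub-bimodule of $M\otimes K$, and put
$$W_n=W\cap(M\otimes k[w]_{\leq n}).$$
There is an integer $n$ such that, for every $k$-subspace
$L\subseteq E$, each element of
$$(W\otimes_K E)\cap(M\otimes L)$$
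is a finite sum $\sum_j v_j\otimes_K e_j$ with $v_j\in W_n$ and
$e_j\in\overline{L}$.
\end{lemma}

\begin{proof}
Make $\mathbf W=\bigoplus_{d\geq0}W_d$ a graded $k[s,t]$-module by
letting $s:W_d\to W_{d+1}$ be the inclusion and $t:W_d\to W_{d+1}$ be
multiplication by $w$.

Suppose $a,b\in W_d$ satisfy $sa=tb$. Then $a=wb$ in $M[w]$, so $b$
has degree at most $d-1$. Let $c$ be the element $b$ regarded as a
member of $W_{d-1}$. Then $b=sc$ and $a=tc$. The Koszul complex now
gives $\Tor_1^{k[s,t]}(\mathbf W,k)=0$. Since $\mathbf W$ is
non-negatively graded, it is a graded free $k[s,t]$-module.

Let $\{v_j\}$ be a homogeneous basis, with $v_j$ in degree $d_j$. By
homogenization, $\mathbf W$ is a submodule of the noetherian
$(R\otimes R^{op})[s,t]$-module $M\otimes k[s,t]$. Therefore
$\mathbf W/(s,t)\mathbf W$ vanishes in large degrees, and there is an
$n$ such that $d_j\leq n$ for all $j$.

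We have $W_d=\bigoplus_j v_j\,k[w]_{\leq d-d_j}$ for all $d$. Taking
the union of the spaces $W_d$, and then of the spaces $w^{-d}W_d$, we
obtain
\begin{align*}
W^+&:=W\cap M[w]=\bigoplus_j v_j\,k[w],\\
W^-&:=W\cap M[w^{-1}]=\bigoplus_j v_jw^{-d_j}\,k[w^{-1}].
\end{align*}
In particular, $\{v_j\}$ is a $K$-basis of $W$.

Let $x\in(W\otimes_KE)\cap(M\otimes L)$, and write
$x=\sum_jv_j\otimes_Ke_j$ with uniquely determined $e_j\in E$. The
$k[w]$-module $M[w]/W^+$ embeds in $(M\otimes K)/W$. So it is
torsionfree, and hence flat. Consequently the map
\begin{equation}
\label{E2.1.1}
W^+\otimes_{k[w]}(E/k[w]L)\longrightarrow M\otimes(E/k[w]L)
\tag{E2.1.1}
\end{equation}
is injective. The image of $x$ on the right-hand side of
\eqref{E2.1.1} is zero. Hence $e_j\in k[w]L$ for every $j$.

The same argument, applied to $W^-$ and to the expression
$x=\sum_jv_jw^{-d_j}\otimes_Kw^{d_j}e_j$, shows that
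$w^{d_j}e_j\in k[w^{-1}]L$. Since $d_j\geq0$, we have
$e_j\in k[w^{-1}]L$. Thus $e_j\in\overline L$.
\end{proof}

The second lemma is a version of the finiteness of global sections of
a coherent sheaf on $\mathbb P^1$.

\begin{lemma}
\label{lem2.2}
Let $S$ be an algebra. Suppose $E$ is an $S$-bimodule on which $K$
acts by bimodule endomorphisms, and let $L\subseteq E$ be a
sub-bimodule with ACC. Then $\overline L$ is a sub-bimodule, and
$\overline L\subseteq k[w]_{\leq q}L$ for some $q$.
\end{lemma}

\begin{proof}
The first assertion is clear. Consider the evaluation map
$\epsilon:L[w^{\pm1}]\to E$. Its kernel is finitely generated over
$(S\otimes S^{op})[w^{\pm1}]$. After multiplying the generators by
powers of $w$, we find $q\geq 0$ such that
$$\ker\epsilon=\sum_{j\in\mathbb Z}w^jH,
\qquad\text{where}\quad
H=\ker\epsilon\cap(L\otimes k[w]_{\leq q}).$$

Let $x\in\overline L$. Then $x=\epsilon(f)=\epsilon(g)$ for some
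$f\in L[w]$ and $g\in L[w^{-1}]$. Write $f-g=\sum_jw^jh_j$ with
$h_j\in H$. Then
$$f-\sum_{j>0}w^jh_j=g+\sum_{j\leq0}w^jh_j.$$
No negative power of $w$ occurs on the left, and no power above $w^q$
occurs on the right. So this element lies in $L\otimes k[w]_{\leq q}$.
Its image under $\epsilon$ is $x$.
\end{proof}

\section{Ideals of tensor products}
\label{sec3}

In this section $k$ is perfect, and $R$ and $S$ are noetherian
algebras. We call an $S$-bimodule $N$ {\it admissible} if the
$(R\otimes S)$-bimodule $R\otimes N$ has ACC. Since $R\otimes-$ is
exact, the class of admissible bimodules is closed under
sub-bimodules, factor bimodules and extensions. Theorem \ref{thm0.3}
says that $S$ itself is admissible.

\begin{proposition}
\label{prop3.1}
Let $N$, $P$ and $E$ be as in Lemma \ref{lem1.3}. Suppose that $N/N'$
is admissible for every nonzero sub-bimodule $N'$ of $N$. If $F(P)$ is
finitely generated over $k$ and $\trdeg_kF(P)\leq1$, then $N$ is
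admissible.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lem1.3} and let $\Delta$ act on the
left of $E$.

\medskip
\noindent
{\it Step 1: lattices.}
By a {\it lattice} we mean a nonzero $S$-sub-bimodule of $E$ contained
in $\sum_{i=1}^p\lambda_iN$ for some nonzero
$\lambda_1,\dots,\lambda_p\in\Delta$. Every lattice has ACC. We claim
that
\begin{equation}
\label{E3.1.1}
L/L' \text{ is admissible for all lattices } L'\subseteq L.
\tag{E3.1.1}
\end{equation}
We may enlarge $L$ and assume $L=\sum_i\lambda_iN$. By Lemma
\ref{lem1.3}(c), the sub-bimodules $N_i=N\cap\lambda_i^{-1}L'$ are
nonzero. Since $L/L'$ is a factor of $\bigoplus_iN/N_i$, the claim
follows.

\medskip
\noindent
{\it Step 2: a central subfield.}
By Lemma \ref{lem1.3}(d), $\Delta$ is finite dimensional over its
center $Z$, and $Z$ is a finite extension of $F(P)$. Since $k$ is
perfect, $Z$ is finite and separable over a subfield $K$ that is
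either $k$ or a rational function field $k(w)$. Hence $\Delta$ is a
separable $K$-algebra. Fix a $K$-basis $a_1,\dots,a_m$ of $\Delta$.
A separability element provides $b_1,\dots,b_m\in\Delta$ such that
\begin{equation}
\label{E3.1.2}
\sum_ia_ib_i=1
\qquad\text{and}\qquad
\sum_i\lambda a_i\otimes_Kb_i=\sum_ia_i\otimes_Kb_i\lambda
\tag{E3.1.2}
\end{equation}
for all $\lambda\in\Delta$.

Put $M=\bigoplus_iR\otimes a_i$. This is an $R$-bimodule isomorphic to
$R^{\oplus m}$, and we identify $R\otimes\Delta$ with $M\otimes K$. By
the Hilbert basis theorem and localization, $M\otimes K$ has ACC on
those $R$-sub-bimodules that are $K$-subspaces.

\medskip
\noindent
{\it Step 3: localizing a chain.}
For $v=\sum r\otimes\lambda\in R\otimes\Delta$ and $e\in E$, write
$$v\cdot e=\sum r\otimes\lambda e\in R\otimes E.$$
As a $(Q,Q')$-bimodule, $R\otimes E$ is a direct sum of copies of the
simple bimodule $E$. The homomorphisms from $E$ to $R\otimes E$ are
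exactly the maps $e\mapsto v\cdot e$.

Let $X$ be an $(R\otimes S)$-sub-bimodule of $R\otimes N$. By Lemma
\ref{lem1.3}(b), $QX$ is a $(Q,Q')$-sub-bimodule of $R\otimes E$. It
is therefore a sum of images of $E$. In other words,
$$QX=W(X)\cdot E,
\qquad\text{where}\quad
W(X)=\{v\in R\otimes\Delta\;|\;v\cdot E\subseteq QX\}.$$
Note that $W(X)$ is an $R$-sub-bimodule and a right $\Delta$-subspace
of $R\otimes\Delta$.

Now let $X_1\subseteq X_2\subseteq\cdots$ be a chain of
$(R\otimes S)$-sub-bimodules of $R\otimes N$. By Step 2 the chain
$\{W(X_l)\}$ stabilizes. After deleting finitely many terms, we may
assume that $W(X_l)=W$ for all $l$. Then
\begin{equation}
\label{E3.1.3}
QX_1=W\cdot E
\qquad\text{and}\qquad
X_l\subseteq(W\cdot E)\cap(R\otimes N)\quad\text{for all } l.
\tag{E3.1.3}
\end{equation}

\medskip
\noindent
{\it Step 4: an upper bound.}
We have $(R\otimes\Delta)\otimes_KE=M\otimes E$. Define maps
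$$\pi:M\otimes E\to R\otimes E
\qquad\text{and}\qquad
\iota:R\otimes E\to M\otimes E$$
by
$$\pi(v\otimes_Ke)=v\cdot e
\qquad\text{and}\qquad
\iota(r\otimes e)=\sum_i(r\otimes a_i)\otimes_Kb_ie.$$
By \eqref{E3.1.2}, $\pi\iota$ is the identity, and
$$\iota(v\cdot e)=\sum_iva_i\otimes_Kb_ie$$
for all $v\in R\otimes\Delta$ and $e\in E$. Since $W$ is a right
$\Delta$-subspace, $\iota(W\cdot E)\subseteq W\otimes_KE$. Also
$\iota(R\otimes N)\subseteq M\otimes L_0$, where $L_0=\sum_ib_iN$ is a
lattice. By \eqref{E3.1.3},
$$\iota(X_l)\subseteq(W\otimes_KE)\cap(M\otimes L_0)
\quad\text{for all } l.$$

If $K=k$, the right-hand side equals $W\otimes L_0$, and we put $V=W$
and $L=L_0$. If $K=k(w)$, we put $V=W_n$ and $L=\overline{L_0}$, where
$n$ is given by Lemma \ref{lem2.1}. In this case $L$ is a lattice by
Lemma \ref{lem2.2}. In both cases $V$ is an $R$-sub-bimodule of $W$
that embeds in a finite direct sum of copies of $R$, and applying
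$\pi$ gives
\begin{equation}
\label{E3.1.4}
X_l\subseteq V\cdot L\quad\text{for all } l.
\tag{E3.1.4}
\end{equation}

\medskip
\noindent
{\it Step 5: a lower bound.}
Let $u_1,\dots,u_p$ generate $V$ as an $R$-bimodule. Each
$$L_i=\{e\in L\;|\;u_i\cdot e\in X_1\}\qquad(1\leq i\leq p)$$
is an $S$-sub-bimodule of $L$. To see that it is nonzero, take
$0\neq e\in L$. By \eqref{E3.1.3}, $u_i\cdot e\in QX_1$. So there is a
regular element $c\in S/P$ such that
$$u_i\cdot(ce)=c(u_i\cdot e)\in X_1.$$
Then $0\neq ce\in L_i$. By Lemma \ref{lem1.3}(c),
$L'=L_1\cap\cdots\cap L_p$ is nonzero, so it is a lattice. Since $X_1$
is an $R$-sub-bimodule,
\begin{equation}
\label{E3.1.5}
V\cdot L'\subseteq X_1.
\tag{E3.1.5}
\end{equation}

By \eqref{E3.1.4} and \eqref{E3.1.5}, the whole chain lies between
$V\cdot L'$ and $V\cdot L$. The $(R\otimes S)$-bimodule
$(V\cdot L)/(V\cdot L')$ is a factor of $V\otimes(L/L')$. The latter
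embeds in a finite direct sum of copies of $R\otimes(L/L')$, which has
ACC by \eqref{E3.1.1}. Therefore the chain stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Suppose $S$ is not admissible. Choose an ideal $I$ that is maximal
such that the $S$-bimodule $N_0=S/I$ is not admissible. Then every
proper factor bimodule of $N_0$ is admissible. Let $N\subseteq N_0$
and $P$ be given by Lemma \ref{lem1.3}. For every nonzero sub-bimodule
$N'$ of $N$, the bimodule $N/N'\subseteq N_0/N'$ is admissible.

If $R\otimes(S/P)$ is left noetherian, then $R\otimes N$ is a
noetherian left module over it, and so $N$ is admissible. Otherwise
$N$ is admissible by Proposition \ref{prop3.1}. Since $N_0/N$ is also
admissible, so is $N_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
By Theorem \ref{thm0.3} with $S=R$, the algebra $R\otimes R$ has ACC
on ideals. Middle annihilators are closed, so Proposition
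\ref{prop1.2} gives both assertions.
\end{proof}

\section{Applications, examples and questions}
\label{sec4}

To prove Corollary \ref{cor0.2} we use three published results.
\begin{enumerate}
\item[(F1)]
If $k$ is uncountable and algebraically closed and $A$ is a countably
generated left noetherian algebra, then $A\otimes k'$ is left
noetherian for every field extension $k'$ of $k$ \cite{Be}.
\item[(F2)]
If $A$ is an affine prime algebra that is not PI and has no nonzero
locally nilpotent ideal, then the extended center of $A$ has
transcendence degree at most $\GKdim A-2$ over $k$ \cite{BS}. This
extends a theorem of Smith and Zhang \cite{SZ}.
\item[(F3)]
If $F_1$ and $F_2$ are extensions of a field $k_0$, then the Krull
dimension of $F_1\otimes_{k_0}F_2$ is
$\min\{\trdeg_{k_0}F_1,\trdeg_{k_0}F_2\}$ \cite{Sh}.
\end{enumerate}

\begin{lemma}
\label{lem4.1}
Let $k$ be uncountable and algebraically closed. Let $A$ be a
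countably generated prime noetherian algebra with extended center $F$.
\begin{enumerate}
\item[(a)]
$F$ is a finitely generated extension of $k$.
\item[(b)]
If $A$ has classical Krull dimension at most one, then
$\trdeg_kF\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the argument of \cite{Be}. By (F1) and localization,
$Q(A)\otimes F$ is left noetherian. It is free over its central
subring $F\otimes F$, so $F\otimes F$ is noetherian. A strictly
ascending chain of intermediate fields $k\subseteq F_i\subseteq F$
gives a strictly ascending chain of ideals
$\ker(F\otimes F\to F\otimes_{F_i}F)$. So every such chain of fields
is finite.

(b) Suppose $\lambda,\mu\in F$ are algebraically independent over $k$,
and write them as fractions of elements of $A$. Fix a countable basis
of $A$ containing $1$. There is a countable subfield $k_0$ of $k$ that
contains the structure constants and the coordinates of these
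numerators and denominators. Let $A_0$ be the $k_0$-span of the basis.
Then $A=A_0\otimes_{k_0}k$, and hence $A_0$ is prime and noetherian.

Regular elements of $A_0$ are regular in $A$, so $Q_0=Q(A_0)$ is a
subring of $Q(A)$. Its center $F_0$ contains $\lambda$ and $\mu$.
Since $\trdeg_{k_0}k$ is infinite, (F3) shows that
$C=F_0\otimes_{k_0}k$ has a chain of prime ideals of length two.

The ring $Q_0$ is simple with center $F_0$. Therefore the ideals of
$Q_0\otimes_{k_0}k=Q_0\otimes_{F_0}C$ correspond bijectively to those
of $C$, with primes corresponding to primes. As $Q_0\otimes_{k_0}k$ is
an Ore localization of the noetherian ring $A$, we obtain by
contraction a chain of primes of length two in $A$. This contradicts
the hypothesis.
\end{proof}

The following fact is well known; compare \cite[Section 4]{ASZ}.

\begin{lemma}
\label{lem4.2}
Let $A$ be an affine prime noetherian PI algebra. Then $R\otimes A$ is
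noetherian for every noetherian algebra $R$.
\end{lemma}

\begin{proof}
Let $T$ be the trace ring of $A$. By \cite[Proposition 13.9.11]{MR},
$T$ is a finite module over $A$ and also over an affine central
subalgebra. The second property implies that $R\otimes T$ is
noetherian. Since $T$ is generated over $A$ by central elements, the
first implies that $R\otimes T$ is a finite centralizing extension of
$R\otimes A$. Hence $R\otimes A$ is noetherian by
\cite[Corollary 10.1.11]{MR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
We check the hypothesis of Theorem \ref{thm0.1} for a prime ideal $P$
of $R$. In both cases $F(P)$ is finitely generated by Lemma
\ref{lem4.1}(a).

(a) If $R/P$ is PI, then $R\otimes(R/P)$ is noetherian by Lemma
\ref{lem4.2}. Suppose it is not PI. A prime noetherian ring has no
nonzero nil ideal, so (F2) gives
$$\trdeg_kF(P)\leq\GKdim(R/P)-2<2.$$

(b) Here $\trdeg_kF(P)\leq1$ by Lemma \ref{lem4.1}(b).
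\end{proof}

Neither restriction on $F(P)$ in Theorem \ref{thm0.3} can be omitted,
even when $R=S$ is commutative.

\begin{example}
\label{ex4.3}
(a) Let $k=\mathbb Q$ and $R=\overline{\mathbb Q}$. The extended
center has transcendence degree zero but is not finitely generated.
The proof of Lemma \ref{lem4.1}(a) shows that $R\otimes R$ is not
noetherian.

(b) Let $k=\mathbb C$, let $F=\mathbb C(x,e^x)\subseteq\mathbb C((x))$,
and let $R=F\cap\mathbb C[[x]]$. This is a discrete valuation ring
with uniformizer $x$ and residue field $\mathbb C$. Its fraction field
$F$ is finitely generated of transcendence degree two.

The ideal $\mathfrak m=(x\otimes1,\,1\otimes x)$ of $R\otimes R$ is
maximal, and it properly contains the prime
$\mathfrak d=\ker(R\otimes R\to R)$. The localization of $R\otimes R$
at $\mathfrak d$ is the local ring of a rational point of the affine
plane over $F$. So $\mathfrak d$ has height two, and $\mathfrak m$ has
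height at least three. Since $\mathfrak m$ has two generators, Krull's
height theorem shows that $R\otimes R$ is not noetherian.
\end{example}

Both rings in Example \ref{ex4.3} satisfy the conjecture, since their
only middle annihilator is zero. They show only the limits of our
method. By Theorem \ref{thm0.1}, a counterexample over a perfect field
must have a prime factor whose extended center is infinitely generated
or has transcendence degree at least two. The following cases are the
first ones that we cannot decide.

\begin{question}
\label{que4.4}
Does the middle annihilator conjecture hold for affine noetherian
complex algebras of Gelfand-Kirillov dimension four?
\end{question}

\begin{question}
\label{que4.5}
Let $R$ be strongly noetherian and let $S$ be noetherian. Does
$R\otimes S$ have ACC on two-sided ideals? A positive answer would
prove the conjecture for all strongly noetherian algebras.
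\end{question}

\begin{thebibliography}{ASZ}

\bibitem[ASZ]{ASZ}
M. Artin, L. W. Small and J. J. Zhang,
Generic flatness for strongly Noetherian algebras,
J. Algebra {\bf 221} (1999), 579--610.

\bibitem[Be]{Be}
J. P. Bell,
Noetherian algebras over algebraically closed fields,
J. Algebra {\bf 310} (2007), 148--155.

\bibitem[BS]{BS}
J. P. Bell and A. Smoktunowicz,
Extended centres of finitely generated prime algebras,
Comm. Algebra {\bf 38} (2010), 332--345.

\bibitem[De]{De}
C. Dean,
The middle annihilator conjecture for embeddable rings,
Proc. Amer. Math. Soc. {\bf 103} (1988), 46--48.

\bibitem[DS]{DS}
C. Dean and J. T. Stafford,
A nonembeddable Noetherian ring,
J. Algebra {\bf 115} (1988), 175--181.

\bibitem[FB]{FB}
J. Fang and J. Bell,
A counterexample to Jacobson's conjecture,
preprint (2026), arXiv:2612.17947.

\bibitem[Fo]{Fo}
G. D. Forney, Jr.,
Minimal bases of rational vector spaces, with applications to
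multivariable linear systems,
SIAM J. Control {\bf 13} (1975), 493--520.

\bibitem[GK]{GK}
A. Goldie and G. Krause,
Strongly regular elements of Noetherian rings,
J. Algebra {\bf 91} (1984), 410--429.

\bibitem[GW]{GW}
K. R. Goodearl and R. B. Warfield, Jr.,
{\it An Introduction to Noncommutative Noetherian Rings},
2nd ed., London Math. Soc. Student Texts 61,
Cambridge University Press, Cambridge, 2004.

\bibitem[Kr]{Kr}
G. Krause,
Middle annihilators in Noetherian rings,
Comm. Algebra {\bf 8} (1980), 781--791.

\bibitem[MR]{MR}
J. C. McConnell and J. C. Robson,
{\it Noncommutative Noetherian Rings},
revised ed., Graduate Studies in Mathematics 30,
Amer. Math. Soc., Providence, RI, 2001.

\bibitem[Ro]{Ro}
D. Rogalski,
Generic noncommutative surfaces,
Adv. Math. {\bf 184} (2004), 289--341.

\bibitem[Sh]{Sh}
R. Y. Sharp,
The dimension of the tensor product of two field extensions,
Bull. London Math. Soc. {\bf 9} (1977), 42--48.

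\bibitem[SS]{SS}
L. W. Small and J. T. Stafford,
Regularity of zero divisors,
Proc. London Math. Soc. (3) {\bf 44} (1982), 405--419.

\bibitem[SZ]{SZ}
S. P. Smith and J. J. Zhang,
A remark on Gelfand-Kirillov dimension,
Proc. Amer. Math. Soc. {\bf 126} (1998), 349--352.

\end{thebibliography}

\end{document}
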